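# Sharp prophet inequalities for competing agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the prophet game of Ezra, Feldman and Kupfer, $k$ agents compete for independent rewards that arrive online, and ties are broken at random. Their main theorem gives each agent a guarantee in terms of the expected order statistics of the rewards. We prove a single-threshold guarantee that is strictly larger on every nonzero instance, by a factor of up to 2. As $k\to\infty$, it is optimal for every vector of expected order statistics. For i.i.d. rewards, we raise the guaranteed fraction of an agent's share of the optimal welfare from $1/2$ to $3/4$ for all sufficiently large $k$. The constant $3/4$ is optimal, even for equilibria.

## 1. Model and previous results

Independent, nonnegative, integrable rewards $v_1,\dots,v_n$ with known distributions arrive in this order. We assume they are not all almost surely zero. There are $k$ agents. When $v_t$ is revealed, the active agents simultaneously select it or pass. If anyone selects it, a uniformly random selector receives it and leaves. An agent who receives nothing has payoff 0.

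A strategy *guarantees* $\alpha$ if its expected payoff is at least $\alpha$ against all strategies of the other agents. The rivals may collude and use the whole history, but they do not see future rewards. Let $V$ be the largest amount an agent can guarantee. In every Nash equilibrium, every agent receives at least $V$.

Let $y_j$ be the $j$th largest reward, with $y_j=0$ for $j>n$. Put
$$\mu_j=\mathbb E y_j,\qquad S_\ell=\mu_1+\dots+\mu_\ell,\qquad \mathrm{OPT}=S_k.$$

The best previous results I know for this game are the following.

* **Ezra, Feldman and Kupfer [1, Theorem 1]** show that a single threshold guarantees
$$L:=\max_\ell \frac{S_\ell}{k+\ell}.$$
In particular, $V\ge \frac12\mathrm{OPT}/k$. They give a family of non-identically distributed instances on which these bounds are tight in the limit.
* **Gensbittel, Pizarro and Renault [2]** study two agents with i.i.d. rewards. For $k=n=2$, they show that subgame-perfect equilibria have welfare at least $\frac34\mathrm{OPT}$, and that this is tight. I know of no constant above $1/2$ for i.i.d. rewards and general $n$, for any $k\ge2$.
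* For $k=1$ and i.i.d. rewards, the optimal constant is approximately $0.745$ [3, 4].

The $1-O(k^{-1/2})$ bound for one decision maker with $k$ choices [5] does not transfer to this game, as the example in [1] shows.

## 2. New results

For $T\ge0$, define
$$N_T=\#\{t:v_t\ge T\},\qquad G(T)=\sum_t\mathbb E(v_t-T)^+,$$
$$B(T)=\mathbb E\min\Big\{T,\ \frac{TN_T+G(T)}{k}\Big\}.$$
Also define
$$H=\max_\ell\ \min\Big\{\mu_\ell,\ \frac{S_\ell}{k}\Big\}.$$

**Theorem 1 (the setting of [1], with no added assumption).**

(a) The strategy "select $v_t$ if and only if $v_t\ge T$" guarantees $B(T)$.

(b) On every instance, $\sup_T B(T)>L$.

(c) For $k\ge2$, the threshold $T=(1-1/k)H$ satisfies
$$B(T)\ge\Big(1-3\sqrt{\tfrac{\ln k}{k}}\Big)H.$$

(d) For every nonzero vector $\mu_1\ge\dots\ge\mu_n\ge0$, some instance with these expected order statistics has $V\le H$. There are also instances with $V\le\big(1-\Omega(\sqrt{\ln k/k})\big)H$.

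Thus $H$ is asymptotically the optimal guarantee in terms of the expected order statistics, and the error in (c) has the optimal order. Both optimality statements cover fully adaptive strategies.

For example, if $\mu_1=\dots=\mu_k=1$ and $\mu_{k+1}=0$, then $L=1/2$ and $H=1$. If $n\ge k$ and $\mu_j=\sqrt{k/j}$, then $L\to1$ and $H\to\sqrt2$ as $k\to\infty$. The tight example of [1] is one where $H$ and $L$ asymptotically agree.

**Theorem 2 (i.i.d. rewards).** Let $k\ge2$ and let the rewards be i.i.d. There is an absolute constant $k_0$ such that:

(a) If $n\le 4k/3$, then $V\ge\frac34\,\mathrm{OPT}/k$.

(b) For all $n$, $\ V\ge\big(\frac34-\frac1{4(k-1)}\big)\mathrm{OPT}/k$.

(c) If $k\ge k_0$, then $V\ge\frac34\,\mathrm{OPT}/k$ for all $n$.

(d) For every $\varepsilon>0$, there is an i.i.d. instance with $n=k$ in which $kV$ and the welfare of every Nash equilibrium are at most
$$\Big(1-\frac{\lfloor k/2\rfloor\lceil k/2\rceil}{k^2}+\varepsilon\Big)\mathrm{OPT}.$$

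In (d), as in [1], equilibrium strategies may be randomized and depend on the round, the current reward and the set of active agents.

For every even $k\ge k_0$, the worst-case i.i.d. constant is therefore exactly $3/4$, and the price of anarchy relative to OPT is exactly $4/3$. For odd $k\ge k_0$, the constant lies in $[\frac34,\frac34+\frac1{4k^2}]$.

The last result improves on $1/2$ for small $k$ too. It follows by reduction to a known single-agent bound.

**Proposition 3.** Suppose independent rewards arrive in uniformly random order, with each index revealed on arrival. Then $V\ge(1-1/e)\,\mathrm{OPT}/k$ for every $k$. In particular, this holds for i.i.d. rewards.

## 3. A recursion for the value

For a convex, nonincreasing, 1-Lipschitz function $h\ge0$, put
$$\Phi^h_m(x,y)=x+h(x)-\frac{m-1}{m}h(y).$$
This is nondecreasing in $x$ and $y$, and nonincreasing in $m$. Consider the recursion
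$$W_m(0)=0,\qquad W_m(s+1)=\Phi^h_m\big(W_m(s),W_{m-1}(s)\big),\tag{1}$$
where $h$ may depend on $s$. The term involving $W_0$ has coefficient zero, and we set $W_0=W_1$. Induction on $s$ gives the first inequality below, and the second follows from it:
$$W_m(s)\le W_{m-1}(s),\qquad W_m(s+1)\ge W_m(s)+\frac{h(W_m(s))}{m}.\tag{2}$$

Let $V_m(s)$ be the best guarantee of one of $m$ active agents when the last $s$ rewards remain. Thus $V=V_k(n)$.

**Lemma 4.** The array $V_m(s)$ solves (1), with $h(x)=\mathbb E(v_{n-s}-x)^+$ in the step from $s$ to $s+1$.

*Proof.* We show by induction that the agent can guarantee the solution of (1), and that her rivals can hold her to it. The case $m=1$ is ordinary optimal stopping. For $m\ge2$, let $x=V_m(s)\le y=V_{m-1}(s)$, and let $v$ be the current reward. Define
$$\varphi(v)=x+(v-x)^+-\tfrac{m-1}{m}(v-y)^+=
\begin{cases}x,&v\le x,\\ v,&x\le v\le y,\\ \frac vm+\frac{m-1}{m}y,&v\ge y.\end{cases}$$
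Passing guarantees $x$. Selecting guarantees $\min_{1\le j\le m}\{v/j+(1-1/j)y\}$. So selecting exactly when $v\ge x$ guarantees $\varphi(v)$. If all rivals select exactly when $v>y$, neither action yields more than $\varphi(v)$. Finally, $\mathbb E\varphi(v)=\Phi_m^h(x,y)$. ∎

We will use two upper bounds.

* **(U1)** $V$ is at most $1/k$ times the expected sum of all rewards, since all agents can play an optimal guaranteeing strategy at once.
* **(U2)** If $V\le b$, then prepending a deterministic reward $v\le b$ preserves $V\le b$, since $\varphi(v)\le\max\{x,v\}$.

## 4. Proof of Theorem 1

### Part (a)

The proof in [1] bounds the chance of winning each tie by $1/k$. We also use the fact that each lost tie removes a rival.

Fix $T$. Let $N^t$ and $G^t$ be $N_T$ and $G(T)$ restricted to rounds $t,\dots,n$. Put
$$D_t(m)=\mathbb E\,(mT-TN^t-G^t)^+.$$
Then $D_t(0)=0$, and $D_t(m)/m$ is nondecreasing in $m\ge1$.

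Consider any history just before round $t$ at which our agent is one of $m$ active agents. We claim that her conditional expected payoff $u$ satisfies $m(T-u)\le D_t(m)$. This holds with equality for $t=n+1$.

For the backward induction step, condition also on $v_t=v$ and on the rivals' actions. Call the resulting expected payoff $u'$.

If $v<T$, she passes and either $m$ or $m-1$ agents remain. Hence $T-u'\le D_{t+1}(m)/m$.

If $v\ge T$, let $j\le m$ be the number of selectors, including her. For $m\ge2$,
$$T-u'\le-\frac{v-T}{j}+\Big(1-\frac1j\Big)\frac{D_{t+1}(m-1)}{m-1}\le\frac{D_{t+1}(m-1)-(v-T)}{m},$$
because the middle expression is nondecreasing in $j$. The final bound also holds for $m=1$.

Average over $v_t$, which is independent of the past and of $N^{t+1}$. This gives
$$m(T-u)\le \mathbb E\,(mT-TN^t-G^{t+1})^+-\mathbb E(v_t-T)^+\le D_t(m),$$
where we used $z^+-b\le(z-b)^+$ for $b\ge0$. The claim follows. Taking $t=1$ and $m=k$ gives $u\ge T-D_1(k)/k=B(T)$.

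### Part (b)

For every $T\ge0$ and every $\ell$,
$$S_\ell\le \ell T+G(T).\tag{3}$$
Let $T^*>0$ solve $G(T^*)=kT^*$. For $k=1$ this is a classical threshold of Samuel-Cahn [6]. By (3), $L\le T^*$.

Put $\nu=\sum_t\Pr(v_t>T^*)>0$ and $T=T^*+\varepsilon$. Then $G(T)\ge kT^*-\nu\varepsilon$. For small $\varepsilon>0$, this implies $T+G(T)\ge kT$. With $q=\Pr(N_T=0)$, we obtain
$$B(T)\ge(1-q)T+q\Big(T^*-\frac{\nu\varepsilon}k\Big)=T^*+\varepsilon\Big(1-q\big(1+\tfrac\nu k\big)\Big).$$
As $\varepsilon\downarrow0$,
$$q\to\prod_t\Pr(v_t\le T^*)\le e^{-\nu}<\frac1{1+\nu}.$$
So $B(T)>T^*\ge L$ for small $\varepsilon$.

### Part (c)

The maximum defining $H$ is attained at some $\ell\le k$, because the $k$th term equals $\mu_k$ and no later term exceeds it. Fix such an $\ell$. Write $T=(1-1/k)H$, $N=N_T$, $G=G(T)$ and $\nu=\mathbb EN$.

*Case 1: $\Pr(N\ge\ell-1)\le k^{-2}$.* If $y_\ell>T$, then some $v_t$ equals $y_\ell$ and at least $\ell-1$ other rewards are at least $T$. By independence,
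$$\frac Hk\le\mathbb E(y_\ell-T)^+\le G\cdot\Pr(N\ge\ell-1)\le \frac G{k^2}.$$
Thus $G\ge kT$ and $B(T)=T$.

*Case 2: $\Pr(N\ge\ell-1)>k^{-2}$.* If $d=\ell-1-\nu>0$, the Chernoff bound gives
$$k^{-2}<\exp\Big(-\frac{d^2}{2(\nu+d)}\Big)\le e^{-d^2/(2k)}.$$
So, whatever the sign of $d$, we have $\ell-\nu\le1+2\sqrt{k\ln k}$.

Also $\mathbb E(\nu-N)^+=\frac12\mathbb E|N-\nu|\le\frac12\sqrt\nu$. If $\nu\le\ell$, use $(\ell-N)^+\le\ell-\nu+(\nu-N)^+$. If $\nu>\ell$, use $(\ell-N)^+\le(\ell/\nu)(\nu-N)^+$. In either case,
$$\mathbb E(\ell-N)^+\le1+2\sqrt{k\ln k}+\tfrac12\sqrt k.$$
By (3) and $S_\ell\ge kT$, we have $G\ge(k-\ell)T$. Hence $T-B(T)\le\frac Tk\mathbb E(\ell-N)^+$.

In both cases,
$$B(T)\ge\Big(1-\frac2k-\frac1{2\sqrt k}-2\sqrt{\frac{\ln k}k}\Big)H.$$
For $k\ge7$ we have $2/\sqrt k+1/2\le\sqrt{\ln k}$, which proves (c). For $2\le k\le6$, the bound claimed in (c) is negative.

### Part (d)

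Present the deterministic rewards $\mu_n,\dots,\mu_1$ in this order. Let $\ell$ of them exceed $H$. The definition of $H$ forces $S_\ell/k\le H$, where $S_0=0$. By (U1), the game on the last $\ell$ rewards has value at most $H$. By (U2), so does the whole game.

For the second statement, take $k$ deterministic rewards equal to 1, followed by $k$ independent rewards uniform on $\{0,2\}$. By (U1) and (U2), $V\le1$.

Let $K\sim\mathrm{Bin}(k,1/2)$ count the twos, and let $\ell=\lceil k/2+\frac14\sqrt{k\ln k}\rceil$. For large $k$, Stirling's formula gives
$$\mu_\ell=1+\Pr(K\ge\ell)=1+k^{-1/8+o(1)}.$$
Since $\mathbb E(K-k/2)^+\le\sqrt k/4$, we also have
$$S_\ell=\ell+\mathbb E\min\{K,\ell\}\ge k+\tfrac14\sqrt{k\ln k}-\tfrac14\sqrt k.$$
Therefore $H\ge1+(\frac14-o(1))\sqrt{\ln k/k}$. ∎

## 5. Proof of Theorem 2

### 5.1 Truncation

Let $v$ have the common distribution. For parts (a)–(c), scale so that $\mathrm{OPT}=k$. Put
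$$h^*(x)=\mathbb E(v-x)^+,\qquad g(x)=\frac nk h^*(x).$$
By (3),
$$g(x)\ge1-x\qquad(x\ge0).\tag{4}$$

Fix a target $w\in(0,1)$ and put $c=g(w)>0$. Let $f:[0,n/k]\to[0,w]$ be nonincreasing and such that its value at a uniform point has the law of $\min\{v,w\}$. For $0<\lambda\le n/k$, define
$$A(\lambda)=\int_0^\lambda f(u)\,du,\qquad g_\lambda(x)=c+\int_0^\lambda(f(u)-x)^+du.$$
Then $g_{n/k}=g$ on $[0,w]$, and $g_\lambda=c$ on $[w,\infty)$.

Given $\lambda$, let $h=\frac kn g_\lambda$. This function is positive, convex, nonincreasing and 1-Lipschitz. Let $W$ solve (1) with this $h$.

**Lemma 5.** $V_m(s)\ge\min\{w,W_m(s)\}$.

*Proof.* On $[0,w]$, the difference $h^*-h$ is nonnegative and nonincreasing. Hence $\Phi_m^{h^*}(x,y)\ge\Phi_m^h(x,y)$ for $0\le x\le y\le w$.

Induct on $s$, and take $x=\min\{w,W_m(s)\}$ and $y=\min\{w,W_{m-1}(s)\}$. Lemma 4 and monotonicity give
$$V_m(s+1)\ge\Phi_m^h(x,y)=\Phi_m^h(x,W_{m-1}(s)).$$
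If $W_m(s)\le w$, the right side is $W_m(s+1)$. Otherwise it is $w+h(w)/m\ge w$. ∎

### 5.2 Part (a)

Take $w=3/4$ and $\lambda=n/k$. Define
$$I(x)=\int_0^x\frac{du}{h(u)^2},\qquad F(x)=h(x)I(x).$$
Then $F'=h'I+1/h$ almost everywhere, and $F''=Ih''\ge0$ in the sense of distributions. So $F$ is convex, with $F(0)=0$ and $F'(0)=1/h(0)>0$. Its inverse $\xi:[0,\infty)\to[0,\infty)$ is increasing and concave. Both $F$ and $\xi$ are locally Lipschitz.

**Lemma 6.** $W_m(s)\ge\xi(s/m)$ for $0\le s\le m$.

*Proof.* The case $s=0$ is trivial. For $s=1$, we have $W_m(1)=h(0)/m=\xi'(0)/m\ge\xi(1/m)$.

Put $\eta=h\circ\xi$. The identity $hF'-h'F=1$ gives $\xi'(\sigma)=\eta(\sigma)-\sigma\eta'(\sigma)$ almost everywhere. Thus $\frac{d}{dr}[r\,\eta(s/r)]=\xi'(s/r)$. For $1\le s\le m-1$,
$$\begin{aligned}
m\,\eta\Big(\frac sm\Big)-(m-1)\,\eta\Big(\frac s{m-1}\Big)
&=\int_0^1\xi'\Big(\frac s{m-u}\Big)du\\
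&\ge\int_0^1\xi'\Big(\frac{s+u}m\Big)du
=m\Big[\xi\Big(\frac{s+1}m\Big)-\xi\Big(\frac sm\Big)\Big].
\end{aligned}$$
The inequality holds because $\xi$ is concave and $s/(m-u)\le(s+u)/m$ when $s+u\le m$. Rearranging,
$$\Phi_m^h\Big(\xi\big(\tfrac sm\big),\xi\big(\tfrac s{m-1}\big)\Big)\ge\xi\big(\tfrac{s+1}m\big).$$
Monotonicity of $\Phi_m^h$ completes the induction on $s$. ∎

**Lemma 7.** Let $0\le t\le1/4$, and suppose $z:=w-tc>0$. Then
$$g(z)\int_0^z g(u)^{-2}du\le1-t.$$

*Proof.* Let $\Lambda$ be the affine function through $(z,g(z))$ and $(w,c)$. If $t=0$, take $\Lambda\equiv c$. By convexity and monotonicity, $g\ge\Lambda>0$ on $[0,z]$.

If $\Lambda(0)\ge1$, the left side is at most $z/\Lambda(0)\le3/4\le1-t$.

Otherwise, (4) gives a point $x\in(0,z]$ with $\Lambda(x)=1-x$. The slope of $\Lambda$ is then $-b$ for some $b\in[0,1]$. Use (4) on $[0,x]$ and $g\ge\Lambda$ on $[x,z]$ to get
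$$g(z)\int_0^z g^{-2}\le\frac{x\,g(z)+z-x}{1-x}.$$
This is at most $1-t$ exactly when $Q:=x\,g(z)+t(1-x-c)\le1/4$.

Substituting $g(z)=1-x-b(z-x)$ and $1-x-c=b(w-x)$ gives
$$Q=(1-b)\,x(1-x)+b\,\big[x(1-z)+t(w-x)\big].$$
We have $x(1-x)\le1/4$. Since $1-z=\frac14+tc\le\frac14+t(1-x)$, the bracket is at most
$$\frac x4+t\Big(\frac34-x^2\Big)\le\frac3{16}+\frac{x(1-x)}4\le\frac14.$$
So $Q\le1/4$. ∎

Now let $n\le4k/3$. Put $t=(1-k/n)^+\le1/4$, $z=w-tc$ and $s=\min\{n,k\}$. If $z>0$, Lemma 7 gives $F(z)\le\frac nk(1-t)=s/k$, so Lemma 6 gives $W_k(s)\ge z$. This is trivial if $z\le0$.

By (2), each of the remaining $n-s=tn$ steps increases $W_k$ by at least $h(w)/k=c/n$. Hence $W_k(n)\ge z+tc=w$. Lemma 5 gives $V\ge3/4$. ∎

### 5.3 The main inequality and part (b)

By part (a), we may assume $n>k$. Put $\beta=1-1/k$.

**Lemma 8.** Suppose $V<w$. Fix $\lambda\in(0,n/k]$ and write $A=A(\lambda)$. Then $\Delta:=w-W_k(n)>0$, and there is a nonincreasing $\pi:[0,\lambda]\to[0,1]$ such that
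$$\int_0^\lambda\pi\ge\beta\,\frac{A-\lambda\Delta}{A+c}\tag{5}$$
and
$$w\ge c+\frac{\beta A^2}{\lambda(A+c)}+\Sigma+\frac{c\Delta}{A+c},\tag{6}$$
where
$$\Sigma:=\int_0^\lambda f\pi-\frac A\lambda\int_0^\lambda\pi\ \ge0.$$

*Proof.* Lemma 5 gives $\Delta>0$. We construct an auxiliary chain of departures. Its transition probabilities come from the game with $m$ agents, but we use it to bound the value with $m+1$ agents. This shift makes convexity work in the required direction.

By (2), $W_m(s+1)>W_m(s)$. Set $p_0(s)=0$, and for $m\ge1$ set
$$p_m(s)=\frac{h(W_m(s))-h(W_m(s+1))}{W_m(s+1)-W_m(s)}\in\Big[0,\frac{\lambda k}n\Big].$$
Start a Markov chain at $M_n=k-1$. Given $M_{s+1}=m$, let $M_s=m-1$ with probability $p_m(s)$, and let $M_s=m$ otherwise.

Choose $s$ uniformly from $\{0,\dots,n-1\}$, independently of the chain, and put
$$P=\frac nk\,p_{M_{s+1}}(s)\in[0,\lambda],\qquad \pi(u)=\Pr(P>u).$$

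*Counting departures.* Let $U_m(s)=m\,h(W_m(s))$. Recursion (1) says
$$m\big(W_m(s+1)-W_m(s)\big)=U_m(s)-U_{m-1}(s).$$
With $p=p_m(s)$, it follows that
$$U_m(s+1)=(1-p)U_m(s)+pU_{m-1}(s).$$
So $\mathbb E\,U_{M_s}(s)$ does not depend on $s$. Since $g_\lambda(0)=A+c$, we get
$$\mathbb EM_0=(k-1)\frac{g_\lambda(W_{k-1}(n))}{A+c}\le(k-1)\frac{c+\lambda\Delta}{A+c}.$$
The inequality uses $W_{k-1}(n)\ge w-\Delta$ and the fact that $g_\lambda$ is nonincreasing and $\lambda$-Lipschitz. The expected number of departures is $k-1-\mathbb EM_0=k\,\mathbb EP=k\int_0^\lambda\pi$. This proves (5).

*Bounding the value.* For $m\ge0$, let $Z_m(s)=(m+1)W_{m+1}(s)$. Write $x=W_{m+1}(s)\le y=W_m(s)$ and $p=p_m(s)$. The interval $[x,y]$ lies to the left of the interval defining $p$. So convexity gives $h(x)-h(y)\ge p(y-x)$, and
$$\begin{aligned}
Z_m(s+1)&=(m+1)x+h(x)+m\big(h(x)-h(y)\big)\\
&\ge(1-p)Z_m(s)+pZ_{m-1}(s)+h(x)+px.
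\end{aligned}$$
For $m=0$, this holds with $p=0$ and the term $pZ_{m-1}$ omitted.

For every $r\in[0,\lambda]$, we have $g_\lambda(x)+rx\ge c+\int_0^r f$. Hence $h(x)+px\ge\frac kn\big(c+\int_0^{np/k}f\big)$. Take expectations along the chain, sum over $s$, and divide by $k$:
$$w-\Delta\ge c+\mathbb E\int_0^Pf=c+\int_0^\lambda f\pi=c+\Sigma+\frac A\lambda\int_0^\lambda\pi.$$
Substituting (5) and using $1-\beta A/(A+c)\ge c/(A+c)$ gives (6). Finally, $\Sigma\ge0$ by Chebyshev's integral inequality, because $f$ and $\pi$ are both nonincreasing. ∎

We next compare with the prophet through the standard ex-ante relaxation. Put $a=A(1)$ and $X=a+c$, and let $J_x$ count the rewards exceeding $x$. For $0\le x<w$, the set $\{u:f(u)>x\}$ has length $\mathbb EJ_x/k$. Therefore
$$ka=\int_0^w\min\{\mathbb EJ_x,k\}\,dx,\qquad k=\mathrm{OPT}\le kc+\int_0^w\mathbb E\min\{J_x,k\}\,dx.$$
Consequently,
$$X-1\ge\frac1k\int_0^w\Big(\min\{\mathbb EJ_x,k\}-\mathbb E\min\{J_x,k\}\Big)dx\ge0.\tag{7}$$
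The integrand is nonnegative by Jensen's inequality.

To prove (b), take $w=1-\frac1{4\beta}=\frac34-\frac1{4(k-1)}$. If $V<w$, then (6) with $\lambda=1$ gives
$$w>X-a+\frac{\beta a^2}X\ge\Big(1-\frac1{4\beta}\Big)X\ge w,$$
a contradiction. ∎

### 5.4 Part (c)

The shift in Lemma 8 costs $O(1/k)$. We show that the other inequalities cannot all be tight to that accuracy.

By (a), assume $n>4k/3$. Take $w=3/4$ and $\delta=k^{-1/2}$, and suppose $V<w$. Throughout, $k$ is sufficiently large and all implicit constants are absolute. The symbols $W,P,\pi,\Delta,\Sigma$ refer to Lemma 8 with $\lambda=1$.

**Step 1: near equality.** We have $a^2/X\le1$ and
$$c+\frac{a^2}X=\frac34X+\frac{(a-X/2)^2}{X}.\tag{8}$$
So (6) gives
$$\frac34(X-1)+\frac{(a-X/2)^2}X+\Sigma+\frac{c\Delta}X\le\delta^2.$$
All four terms are nonnegative. It follows that
$$X=1+O(\delta^2),\qquad a,c=\tfrac12+O(\delta),\qquad \Delta=O(\delta^2),\qquad\Sigma\le\delta^2.\tag{9}$$

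**Step 2: $f(1-\delta)-f(1+\delta)=O(\delta)$.** Let $f(1+\delta)<x<f(1-\delta)$. The binomial variable $J_x$ has mean within $\sqrt k$ of $k$. Since $n>4k/3$, its variance lies between $k/5$ and $2k$.

By the Berry–Esseen theorem, both $\Pr(J_x\ge k+\sqrt k)$ and $\Pr(J_x\le k-\sqrt k)$ are at least an absolute constant $\kappa>0$. The integrand in (7) equals
$$\min\{\mathbb E(J_x-k)^+,\ \mathbb E(k-J_x)^+\},$$
so it is at least $\kappa\sqrt k$ for these $x$. Thus $X-1\ge\kappa\delta\,(f(1-\delta)-f(1+\delta))$. Now apply (9).

**Step 3: $f(1+\delta)\le\frac13+O(\delta)$.** Write $A(1+\delta)=a+\delta b$, where $f(1+\delta)\le b\le1$. Define
$$\psi(\alpha,\lambda)=c+\frac{\alpha^2}{\lambda(\alpha+c)}.$$
By (7) and (8), $\psi(a,1)\ge3/4$. By (6) with $\lambda=1+\delta$,
$$\psi(a+\delta b,1+\delta)\le\tfrac34+\delta^2.$$
By (9), the partial derivatives of $\psi$ at $(a,1)$ are $\frac34+O(\delta)$ and $-\frac14+O(\delta)$, and its second derivatives are bounded nearby. Taylor's theorem gives $\delta(3b-1)/4\le O(\delta^2)$, as required.

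Steps 2 and 3 imply $f(1-\delta)\le0.35$.

**Step 4: $\Sigma=\Omega(\delta)$.** We have $g_1(x)\ge X-x\ge1-x$. By (2),
$$W_k(s+1)\ge W_k(s)+\frac{1-W_k(s)}n.$$
Hence $W_m(s)\ge W_k(s)\ge1-e^{-s/n}$ for $m\le k$. This exceeds $0.35$ when $s\ge0.44n$.

Since $f(1-\delta)\le0.35$, the function $g_1$ is $(1-\delta)$-Lipschitz on $[0.35,\infty)$. So $P\le1-\delta$ whenever the random time in its definition is at least $0.44n$. Therefore
$$\pi(u)\le0.44+1/n\le0.45\qquad\text{for }u\ge1-\delta.$$

Let $f_1,\pi_1$ be the averages of $f,\pi$ on $[0,1-\delta]$, and let $f_2,\pi_2$ be their averages on $[1-\delta,1]$. Monotonicity, (5) and (9) give $f_1,\pi_1\ge\frac12-O(\delta)$. We have shown that $f_2\le0.35$ and $\pi_2\le0.45$. Applying Chebyshev's integral inequality on each interval separately,
$$\Sigma\ge(1-\delta)f_1\pi_1+\delta f_2\pi_2-a\int_0^1\pi
=\delta(1-\delta)(f_1-f_2)(\pi_1-\pi_2)=\Omega(\delta).$$
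This contradicts $\Sigma\le\delta^2$ once $k$ exceeds an absolute constant. ∎

### 5.5 Part (d)

Let $r=\lfloor k/2\rfloor$ and choose $a$ with $\frac{r-1}{k-1}\le a<\frac rk$. Take $n=k$ and
$$v=\begin{cases}a&\text{with probability }1-\gamma,\\ a+(1-a)/\gamma&\text{with probability }\gamma.\end{cases}$$
Then $\mathbb Ev=1$ and $\mathrm{OPT}=k$.

For $x\le y\le a$, we have $\Phi_m^{h^*}(x,y)=\frac1m+\frac{m-1}my$. Induction on $s$ gives
$$V_{k-r+s}(s)=\frac{s}{k-r+s}\qquad(0\le s\le r),$$
because the value of $y$ used at each step is at most $(r-1)/(k-1)\le a$. By (2), it follows that $V_m(s)\ge r/k>a$ whenever $m\le k$ and $s\ge r$.

Fix a Nash equilibrium and an agent. Given the others' strategies, she faces a finite Markov decision problem. At states reached with positive probability, she uses only optimal actions.

Suppose the reward $a$ arrives in one of the first $k-r$ rounds, and a given set of $j\ge0$ rivals selects it. Her optimal continuation value $C$ after passing is at least $r/k>a$. If she selects and loses, the next state has the same distribution as if she had passed. So selecting yields $(a+jC)/(j+1)<C$.

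Thus, almost surely, nobody takes a reward $a$ in the first $k-r$ rounds. The equilibrium welfare is at most
$$k-(k-r)(1-\gamma)a.$$
An equilibrium exists by backward induction, so this also bounds $kV$. Letting $a\uparrow r/k$ and $\gamma\downarrow0$ proves (d). ∎

## 6. Proof of Proposition 3

Scale so that $\mathrm{OPT}=k$, and put $h_i(x)=\mathbb E(v_i-x)^+$. Let $V_m(R)$ be the value when $R$ is the set of indices still to arrive. Condition on the next index. The proofs of Lemma 4 and (2) then give
$$V_k(R)\ge\frac1{|R|}\sum_{i\in R}\Big[V_k(R\setminus i)+\frac1k h_i\big(V_k(R\setminus i)\big)\Big].$$
With equality, this is the recursion for a single agent facing independent rewards $\tilde v_i$ in random order, where $\tilde v_i$ is $v_i$ times an independent Bernoulli$(1/k)$ variable. Since $x+h_i(x)/k$ is nondecreasing, $V$ is at least that agent's optimal value. By (3),
$$\sum_i\mathbb E(\tilde v_i-x)^+\ge1-x.$$

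We finish with the argument of Ehsani, Hajiaghayi, Kesselheim and Singla [7], in the ex-ante form of Lee and Singla [8]. The single agent simulates independent uniform arrival times in $[0,1]$ and uses the threshold $\theta(t)=1-e^{t-1}$. Let $q(t)$ be the probability that she has not stopped before time $t$. Conditioning on reward $i$ arriving at $t$ removes it from the earlier arrivals, so it cannot decrease this probability.

Split her payoff into the threshold and the excess over it. Its expectation is at least
$$-\int_0^1\theta\,dq+\int_0^1q\,(1-\theta)\,dt=\theta(0)+\int_0^1q\,(\theta'+1-\theta)\,dt=1-\frac1e.\qquad∎$$

## 7. What remains open

I have not computed $k_0$. For $2\le k<k_0$ and $n>4k/3$, the i.i.d. constant proved here is
$$\max\Big\{1-\frac1e,\ \frac34-\frac1{4(k-1)}\Big\}.$$
Whether $3/4$ holds for every $k\ge2$ remains open. It fails for $k=1$ [3]. The constant in Proposition 3 is not claimed to be optimal.
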